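\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Rque}{Remark}

\numberwithin{equation}{section}

\renewcommand{\O}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Fu's characterization of hyperquadrics]{An elementary proof of Fu's characterization of hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Fu's theorem that a smooth non-degenerate
$n$-fold $X\subsetneq\p^N$ covered by quadrics of dimension
$m>[n/2]+1$ through a fixed point is a hyperquadric. The main step
is a dimension count for vector bundles on a single quadric.
\end{abstract}
\maketitle

\section{Introduction}

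The ground field is algebraically closed and has characteristic
zero. In \cite{Sat}, Sato classified the smooth projective $n$-folds
covered by linear spaces of dimension at least $n/2$. The
corresponding problem for quadrics was taken up by Kachi and Sato
\cite{KS}. They showed in particular that a smooth non-degenerate
$n$-fold $X\subsetneq\p^N$ is a hyperquadric as soon as it is covered
by smooth quadrics of dimension $m\geq 3n/5+1$ through a fixed point.
Fu \cite[Thm.~2]{Fu} obtained this conclusion for $m>[n/2]+1$, which
is the optimal bound, and allowed the quadrics to be singular. In the
same range, Beltrametti and Ionescu \cite{BI} proved that without the
fixed point $X$ is a scroll or a hyperquadric fibration. For the
borderline case $m=[n/2]+1$, see \cite[Prop.~3]{Fu} and \cite{Li}.

Fu's argument rests on several deep results. A lower bound for the
secant defect, together with \cite[Prop.~3.2]{IR}, shows that $X$ is
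a Fano manifold of Picard number one and large index. The theory of
minimal rational tangents, including a theorem of Hwang and Kebekus
\cite{HK}, then shows that the variety of lines through a general
point of $X$ is smooth, irreducible and non-degenerate. It is a
hypersurface by a consequence of Zak's theorem on tangencies
\cite[Cor.~I.2.20]{Zak}, and one returns to $X$ by means of the second
fundamental form.

The aim of this note is to prove Fu's theorem (Thm.~\ref{main}),
singular quadrics included, with none of these tools. We show that a
hyperplane which contains a general quadric $Q$ of the family and is
tangent to $X$ at the fixed point is tangent to $X$ all along $Q$. The
projection from the tangent space at the fixed point is then
constant, so $X$ is a hypersurface. The tangency comes from
intersecting two closed subsets of $\p^{m-1}$
(Prop.~\ref{pairing}), and only textbook facts are used. The fixed
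point is essential to the argument, which does not recover the more
general theorem of \cite{BI}.

Several ideas are borrowed. The lines on $Q$ through a point already
play a central role in \cite{Fu}. Restricting a normal bundle to the
lines through a general point is the method of \cite{Sat}. The
subbundle $S$ in section 2 is the standard construction in the theory
of uniform bundles, and the closest relative of Prop.~\ref{pairing}
is the splitting theorem for uniform bundles of small rank on smooth
quadrics (\cite[Thm.~4.1]{KS}, see also \cite{MOS}). Our dimension
count adapts the approach to Tango's theorem \cite{Tan} on morphisms
to Grassmannians by disjoint Schubert cycles (see \cite{NO},
\cite{MOS2}). Finally, hyperplanes containing the span of a subvariety
and a tangent space appear in \cite[Prop.~I.2.16]{Zak}, and tangential
projections are a basic tool of \cite{IR}.

\section{Preliminaries}

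By a {\em quadric} of dimension $m$ we mean an irreducible reduced,
possibly singular, hypersurface $Q$ of degree two in a linear space
$\langle Q\rangle=\p^{m+1}$. For a point $x$ of a projective variety
$Z$, we write $T_xZ$ for the Zariski tangent space and $\T_xZ$ for the
embedded projective tangent space. The fiber of a vector bundle $E$
at $x$ is denoted by $E_x$. We call $E$ {\em generically generated}
if its global sections span $E_x$ for some $x$, hence for general $x$.

We recall three standard facts. The first is Krull's height theorem;
for the other two see \cite[Thm.~I.7.2 and Thm.~III.12.11]{Har}.
\begin{enumerate}
\item[(a)] On an algebraic set of pure dimension $d$, the zero set of
a section of a vector bundle of rank $r$ is empty or has dimension at
least $d-r$.
\item[(b)] Two non-empty closed subsets of $\p^d$ meet if the sum of
their dimensions is at least $d$.
\item[(c)] Let $p\colon P\to Y$ be a $\p^1$-bundle and $F$ a vector
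bundle on $P$ whose $H^1$ vanishes on every fiber. Then $p_*F$ is a
vector bundle with fibers $H^0(p^{-1}(y),F)$.
\end{enumerate}

The following observation is the heart of the proof.

\begin{Prop}\label{pairing}
Let $Q$ be a quadric of dimension $m$ and let $E$ be a vector bundle
of rank $r\leq m-3$ on $Q$ such that $E$ and $E^*(1)$ are generically
generated. If each of the sections
$$s\in H^0(Q,E),\qquad \varphi\in H^0(Q,E^*(1))=\Hom(E,\O_Q(1))$$
has a zero, then $\varphi(s)=0$ in $H^0(Q,\O_Q(1))$.
\end{Prop}

\begin{proof}
Let $x$ be a smooth point of $Q$ at which $E$ and $E^*(1)$ are
generated by global sections. Such points are dense, so it is enough
to show that $\varphi(s)$ vanishes at $x$. The hyperplane section
$Q\cap\T_xQ$ is the union of the lines on $Q$ through $x$. These lines
are parametrized by a hypersurface $Y\subset\p^{m-1}$, which we take
with its reduced structure. It is connected because $m\geq3$.

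For $\ell\in Y$, the bundle $E|_\ell$ is a sum of line bundles. Their
degrees are $\geq0$ since $E$ is generated at $x$, and $\leq1$ since
$E^*(1)$ is generated at $x$. Thus
\begin{equation}\label{split}
E|_\ell\simeq\O_\ell(1)^{\oplus a}\oplus\O_\ell^{\oplus (r-a)}.
\end{equation}
Let $S_\ell\subset E_x$ be the fiber of the first summand, that is,
the image of the injective evaluation map
$H^0(\ell,E(-1))\to E(-1)_x\simeq E_x$. As $H^1(\ell,E(-1))=0$, we may
apply (c) to the pull-back of $E(-1)$ to the universal line over $Y$.
Hence the $S_\ell$ form a subbundle $S\subset E_x\otimes\O_Y$, and its
rank $a$ is constant because $Y$ is connected. Consider
$$A=\{\ell\in Y\mid s(x)\in S_\ell\},\qquad
B=\{\ell\in Y\mid \varphi_x(S_\ell)=0\}.$$
These are the zero sets of a section of $(E_x\otimes\O_Y)/S$ and of a
section of $S^*$, respectively.

Neither set is empty. Indeed, by (a) the zero set of $s$ has dimension
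at least $m-r>0$, so it meets the hyperplane $\T_xQ$. Thus $s$ has a
zero on some $\ell\in Y$. The component of $s|_\ell$ in the second
summand of \eqref{split} is constant, hence zero, and so $\ell\in A$.
In the same way $\varphi$ has a zero on some $\ell'\in Y$. Its
restriction $\O_{\ell'}(1)^{\oplus a}\to\O_{\ell'}(1)$ is given by
constants, hence is zero, and so $\ell'\in B$.

Now (a) gives
$$\dim A+\dim B\geq\bigl(m-2-(r-a)\bigr)+(m-2-a)=2m-4-r\geq m-1.$$
By (b), $A$ and $B$ have a common point $\ell$ in $\p^{m-1}$. Then
$\varphi_x(s(x))\in\varphi_x(S_\ell)=0$.
\end{proof}

\section{Varieties swept out by hyperquadrics through a point}

In this section $X\subsetneq\p^N$ is a smooth irreducible
non-degenerate projective variety of dimension $n$. Following
\cite{Fu}, we say that $X$ is {\em swept out by $m$-dimensional
hyperquadrics passing through $z\in X$} if a general point of $X$ lies
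on a quadric $Q\subset X$ of dimension $m$ which contains $z$.

A quadric $Q\subset X$ is a local complete intersection and $X$ is
smooth, so the ideal sheaf $\I$ of $Q$ in $X$ is locally generated by
a regular sequence (\cite[Thm.~21.2]{Mat}). Therefore
$N_{Q|X}=(\I/\I^2)^*$ is a vector bundle of rank $n-m$, even when $Q$
is singular. A linear form $h$ vanishing on $Q$ defines a section $dh$
of $(\I/\I^2)(1)=N^*_{Q|X}(1)$. At a smooth point $y$ of $Q$, the
fiber of $N_{Q|X}$ is $T_yX/T_yQ$, and $dh$ vanishes at $y$ if and
only if $h$ vanishes on $\T_yX$.

\begin{Lem}\label{normal}
Assume that $X$ is swept out by $m$-dimensional hyperquadrics passing
through $z$. For general $x\in X$, there is a quadric $Q\subset X$ of
dimension $m$ through $x$ and $z$ such that:
\begin{enumerate}
\item[i)] $Q$ is smooth at $x$ and $z$, and $\langle Q\rangle$ is
spanned by $\T_zQ$ and $x$;
\item[ii)] $N^*_{Q|X}(1)$ is generated at $z$ by global sections;
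\item[iii)] $N_{Q|X}$ is generated at $x$ by global sections which
vanish at $z$.
\end{enumerate}
\end{Lem}

\begin{proof}
The $m$-dimensional quadrics through $z$ form a constructible subset
of a Hilbert scheme of $X$. Splitting it into finitely many smooth
irreducible pieces, we find a flat family $\Q\subset W\times X$ of
such quadrics, with $W$ smooth and irreducible, whose projection
$e\colon\Q\to X$ is dominant. The pairs $(w,y)$ with $y$ a smooth
point of the fiber $Q_w$ form a dense open subset of $\Q$, smooth over
$W$. By generic smoothness, a general $x\in X$ is the image of such a
pair $(w,x)$ at which the tangent map of $e$ is surjective. Put
$Q=Q_w$.

Since $X$ is non-degenerate and $n<N$, we may assume $x\notin\T_zX$.
Then
$$\T_zQ\subseteq\langle Q\rangle\cap\T_zX\subsetneq\langle Q\rangle .$$
As $\dim\T_zQ\geq m$, we see that $\T_zQ=\langle Q\rangle\cap\T_zX$ is
a hyperplane of $\langle Q\rangle$ which misses $x$. This proves i).
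It also shows that the linear forms $h$ vanishing on $Q$ cut out
$\T_zQ$ in $\T_zX$. The sections $dh$ therefore generate
$N^*_{Q|X}(1)$ at $z$, which is ii).

A vector $\tau\in T_wW$ gives a first order deformation of $Q$ in $X$,
that is, a section $s_\tau$ of $N_{Q|X}$. Its value at a smooth point
$y\in Q$ is the class of any $v\in T_yX$ with
$(\tau,v)\in T_{(w,y)}\Q$. The values $s_\tau(x)$ fill $T_xX/T_xQ$ by
the choice of $(w,x)$, while $s_\tau(z)=0$ because
$W\times\{z\}\subset\Q$. This proves iii).
\end{proof}

We can now prove the characterization of hyperquadrics.

\begin{Thm}{\rm (\cite[Thm.~2]{Fu})}\label{main}
Suppose that the smooth non-degenerate $n$-fold $X\subsetneq\p^N$ is
swept out by $m$-dimensional hyperquadrics passing through a point
$z$, where $m>[n/2]+1$. Then $N=n+1$ and $X$ is a smooth quadric
hypersurface.
\end{Thm}

\begin{proof}
Put $r=n-m$. The hypothesis on $m$ means that $2m\geq n+3$, that is,
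$r\leq m-3$.

Let $f$ and $g\neq0$ be linear forms vanishing on $\T_zX$. Take a
general point $x\in X$, so that $g(x)\neq0$, and let $Q$ be as in
Lemma \ref{normal}. Choose the constant $c$ such that $h=f-cg$
vanishes at $x$. By i), $h$ vanishes on $Q$, and the section $dh$ of
$N^*_{Q|X}(1)$ has a zero at $z$. By ii) and iii),
Prop.~\ref{pairing} applies to $E=N_{Q|X}$ and $\varphi=dh$. It shows
that $dh$ kills every section of $N_{Q|X}$ vanishing at $z$. These
sections span the fiber at $x$, so $dh$ vanishes at $x$.

Thus the rational function $f/g=c+h/g$ on $X$ has zero differential
at a general point. Since the characteristic is zero, it is constant,
and since $X$ is non-degenerate, $f$ is a multiple of $g$. This shows
that $\T_zX$ is a hyperplane, i.e.\ $N=n+1$.

Let $F$ be the equation of $X$, of degree $d\geq2$. The homogeneous
ideal of $Q\subset\p^{n+1}$ is generated by a quadratic form $q$ and
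$r$ linear forms $t_1,\dots,t_r$, so
$$F=G_0\,q+G_1t_1+\dots+G_rt_r,$$
where $G_0$ is a form of degree $d-2$ and the other $G_i$ are forms of
degree $d-1$. If $d>2$, then $G_0,\dots,G_r$ have a common zero on
$Q$, because $r+1\leq m$. All partial derivatives of $F$ vanish at
that point, contrary to the smoothness of $X$. Hence $d=2$.
\end{proof}

\begin{Rque}\upshape
The Grassmannian $\mathbb G(1,4)\subset\p^9$ has dimension $6$ and is
swept out by the $4$-dimensional quadrics $\mathbb G(1,3)$ passing
through a point (cf.\ \cite[Prop.~3]{Fu}), so the theorem fails for
$m=[n/2]+1$. In proving $N=n+1$ we used the bound on $m$ only through
Prop.~\ref{pairing}. The same example therefore shows that $m-3$
cannot be replaced by $m-2$ there.
\end{Rque}

\end{document}
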